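\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Integral cohomology of rigid spaces\\ with and without semi-stable coverings}
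\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a weight spectral sequence with coefficients in $\Z/\ell^N$, $\Z_\ell$ or $\Q_\ell$ to every smooth rigid space over an algebraically closed non-archimedean field. It is functorial for the pullback by any morphism and for the pushforward by any finite flat morphism. For a rigid space of any dimension with a semi-stable covering, we compute it from the strata of the reduction, and we give formulas for the two maps when the morphism respects the coverings. For curves and $\Q_\ell$-coefficients, this is a theorem of Imai and Tsushima.
\end{abstract}

\section*{Introduction}
Let $\bC$ be an algebraically closed field that is complete for a non-trivial real valuation, and let $\ell$ be a prime invertible in its residue field $k$. Imai and Tsushima \cite{IT} studied a wide open rigid curve $W$ with a semi-stable covering, defined over a discretely valued field whose residue field is algebraic over a finite field. They broke $H^1(W,\Q_\ell)$ into three pieces, one coming from the components of the reduction and two from graphs. Their main theorem says that a finite flat morphism which respects the coverings acts on these pieces, by pullback and by pushforward, through explicit maps.

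We extend this theorem to every dimension, to every $\bC$, and to the coefficients $\Lambda=\Z/\ell^N$, $\Z_\ell$, $\Q_\ell$. Moreover, the coverings turn out to be needed only for the explicit formulas. To any smooth rigid space $W$ we attach a weight spectral sequence, starting at $E_2$ and converging to $H^*(W,\Lambda)$ (Theorem \ref{general}). Every morphism induces a pullback on it, and every finite flat morphism induces a pushforward (Theorem \ref{main}).

If $W$ has a semi-stable covering, the spectral sequence comes from the first page
\[
 E_1^{a,b}=\bigoplus_{\substack{\beta(\sigma)\le i\le\dim\sigma\\ \dim\sigma-2i=a}}H^{b-2i}(Y_\sigma,\Lambda)(-i)
\]
(Theorem \ref{explicit}). Here $\sigma$ runs over the simplices of the dual complex, $Y_\sigma$ is the corresponding stratum, and $\beta(\sigma)$ counts the vertices of $\sigma$ at the boundary of $W$. A finite flat morphism compatible with the coverings stretches certain simplices $\sigma$ by integers $e_\sigma$. Its pullback and pushforward are those of the strata, multiplied by $e_\sigma^i$ and $e_\sigma^{\dim\sigma-i}$ respectively. For a proper strictly semi-stable scheme we obtain the spectral sequence of Rapoport--Zink \cite{RZ}. Hence the latter is independent of the model from $E_2$ on, also with integral and torsion coefficients and for every $\ell$.

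For curves, descriptions with more general fields and coefficients are due to Ducros and Colmez--Dospinescu--Nizio\l{} (cf.\ \cite{Duc}, \cite{CDN}). In higher dimension, T.~Saito \cite{Sai} made algebraic correspondences act on the Rapoport--Zink spectral sequence over $\Q_\ell$. The closest result is that of Binda--Gallauer--Vezzani \cite{BGV}, who constructed functorial weight complexes for rigid analytic motives with rational coefficients. We know of no earlier construction in dimension at least two that works without a semi-stable model and keeps the torsion. The Galois action cannot replace it: a Tate curve may have trivial action on $H^1(-,\Z/\ell)$, although two weights occur. Our result is the analogue for rigid spaces of the integral weight filtration of Gillet--Soul\'e \cite{GS}. It differs from the filtration of Murayama \cite{Mur}, which comes from a compactification and not from the reduction.

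We define a motive over $k$ by the formula $\chi\otimes_{\chi(\mathrm{point})}\one$, which we take from the rational theory of \cite{AGV} and \cite{BGV}. To keep integral weights, we evaluate it in Nisnevich motives over the coordinate rings of formal models, and then apply Bondarko's theory \cite{Bon}. Our treatment of annuli and tubes follows ideas of \cite{Ayo2} and \cite{AIS}. We do not treat $p$-adic coefficients, and singular spaces appear only in Remark \ref{singular}.

\subsection*{Notation}
We write $v$ for the valuation of $\bC$, $\cO$ for its valuation ring, and $\pi$ for an element with $0<v(\pi)<\infty$. Let $p$ be the characteristic exponent of $k$, and put $\Z'=\Z[1/p]$. Rigid spaces are separated and of finite dimension. A formal model is a quasi-compact separated admissible formal scheme. For a rigid space $W$ over $\bC$ we put $H^n(W,\Lambda)=\varprojlim_U H^n(U,\Lambda)$, where $U$ runs over the quasi-compact open subspaces. If $\Lambda$ is finite, the terms are finite, so this is the usual \'etale cohomology.

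\section{Semi-stable covering}
Here we extend the notion of a semi-stable covering to any dimension, and recall some results on models. For $r\ge0$ and $c\in\cO$ with $0<v(c)<\infty$, put
\[
 \sT_{r,c}=\Spf\cO\langle x_0,\dots,x_r\rangle/(x_0\cdots x_r-c).
\]

\begin{defn}
A formal model is strictly semi-stable (resp.\ strictly polystable) if Zariski locally it has a smooth morphism, called a chart, to some $\sT_{r,c}$ (resp.\ to a finite product of these).
\end{defn}

Let $\sX$ be strictly semi-stable of pure relative dimension $d$. Let $Y$ be its closed fiber, with irreducible components $Y_\nu$ indexed by an ordered set $I$. A simplex $\sigma$ consists of a nonempty set of vertices $I_\sigma\subset I$ and a connected component $Y_\sigma$ of $\bigcap_{\nu\in I_\sigma}Y_\nu$. We put $\dim\sigma=|I_\sigma|-1$, so that $Y_\sigma$ is smooth of dimension $d-\dim\sigma$. Let $Y_\sigma^\circ$ be the complement in $Y_\sigma$ of the $Y_\nu$ with $\nu\notin I_\sigma$.

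We shrink the charts so that each coordinate cuts out at most one component, and write $x_\nu$ for the coordinate cutting out $Y_\nu$. At a generic point of $Y_\nu\cap Y_{\nu'}$, the $d$-th Fitting ideal of the differentials is $(x_\nu,x_{\nu'})$, and it meets $\cO$ in $c\cO$. Hence, if $\dim\sigma\ge1$, the number $t(\sigma)=v(c)$ is the same for all charts meeting $Y_\sigma$. The function $x_\nu$ has order $v(c)$ along $Y_\nu$ and order $0$ along the other components. Therefore it is unique up to a unit near any singular point of $Y$.

\begin{defn}\label{covering}
A semi-stable covering of a rigid space $W$ consists of $\sX$ as above, a subset $I_0\subset I$ such that $Z=\bigcup_{\nu\in I_0}Y_\nu$ is proper over $k$, and an identification of $W$ with the tube $]Z[$. We write $\sW$ for the completion of $\sX$ along $Z$, and put $\beta(\sigma)=|I_\sigma\setminus I_0|$.
\end{defn}

The covering itself is formed by the tubes $]Y_\nu[$ for $\nu\in I_0$. See Remark \ref{curves} for the case of curves.

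\begin{thm}\label{models}
\begin{enumerate}
\item[(i)] \cite[\S5]{ALPT} An integral flat separated $\cO$-scheme of finite type has an alteration of $p$-power degree whose formal completion is strictly polystable.
\item[(ii)] \cite[Theorem 1.2.5]{Tem2} A variety over $k$ has an alteration of $p$-power degree which is the complement of a strict normal crossing divisor in a smooth projective variety.
\item[(iii)] \cite[Th\'eor\`eme 7]{Elk}, \cite[\S3.1]{Tem3} An affine formal model with smooth generic fiber is the completion of a flat affine $\cO$-scheme of finite type.
\end{enumerate}
\end{thm}

In (i) the charts exist Zariski locally, because the construction of \cite{ALPT} makes the log structure Zariski before subdividing its fan.

\section{Motives and weights}
For a quasi-compact quasi-separated scheme $S$, let $\DM(S)$ be the stable $\infty$-category of modules over Spitzweck's motivic cohomology spectrum with coefficients in $\Z'$ \cite{Spi}. A unit $x$ on $S$ has a symbol $\{x\}\colon\one(-1)[-1]\to\one$, additive in $x$. For $g\colon S\to\Spec k$ we put $\Gamma(S,M)=g_*M$ and $h(S)=g_*\one$. We use the following facts.
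\begin{enumerate}
\item[(M1)] $\DM$ has the six operations. It satisfies Zariski descent, localization, homotopy invariance, smooth and proper base change, and continuity. The functors $g_*$ commute with colimits (\cite{Ayo1}, \cite{CD1}, \cite[Appendix C]{Hoy}). In particular, base change holds along ind-smooth ring maps.
\item[(M2)] For $g\colon T\to\Spec k$ separated of finite type, $\Hom(\one(m)[2m+n],g^!\one)$ is the higher Chow group $\CH_m(T,n)[1/p]$ (\cite[Theorem 5.1, Corollary 8.12]{CD2}).
\item[(M3)] For the closed point $i$ of a trait, $i^!\one\cong\one(-1)[-2]$. For a finite flat morphism $g$ of regular schemes of finite dimension over a field, the fundamental class $\one\to g^!\one$ is an isomorphism (\cite[\S7]{Spi}, \cite{DJK}, \cite[Appendix C]{DFJK}). Its adjoint $\mathrm{tr}\colon g_*\one\to\one$ is compatible with composition and flat base change, and $\one\to g_*\one\to\one$ is the degree.
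\item[(M4)] For finite $\Lambda$ and $S$ over $\Z[1/\ell]$, there is a realization functor $\rho\colon\DM(S)\to D(S_{\text{\'et}},\Lambda)$. It factors through motives with coefficients in $\Lambda$. It is compatible with colimits, tensor products, pullbacks, proper pushforwards and traces, and sends symbols to Kummer classes. For schemes of finite type over $k$ or over $\Z[1/\ell,\sqrt{-1}]$, it commutes with every $g_*$.
\end{enumerate}
The last assertion follows from rigidity \cite{Bac} and \cite[Theorem 1.2]{BEO}: modulo $\ell^N$, \'etale localization is the inversion of a Bott element, and $g_*$ commutes with this colimit.

A Chow motive is a direct summand of a finite sum of objects $h(T)(i)[2i]$ with $T$ smooth and proper over $k$. By (M2), there are no morphisms of positive degree between Chow motives. This gives the following result, where $H^*(M,\Lambda)$ denotes the cohomology of $\rho M$, extended to $\Z_\ell$ and $\Q_\ell$ by passing to the limit.

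\begin{prop}\cite[Theorems 2.3.2, 4.3.2, Proposition 5.2.2]{Bon}\label{bondarko}
Let $M\in\DM(k)$ lie in the thick subcategory generated by a set $\mathcal S$ of Chow motives. Then $M$ has a finite filtration with $\gr_wM=M^{-w}[w]$, where each $M^a$ is a summand of a finite sum of objects of $\mathcal S$. From $E_2$ on, the spectral sequence
\[
 E_1^{a,b}=H^b(M^a,\Lambda)\Rightarrow H^{a+b}(M,\Lambda)
\]
is functorial in $M$ and independent of $\mathcal S$ and of the filtration. The same holds for motives with coefficients in a finite $\Lambda$.
\end{prop}

Now fix an integer $d$ and a separated $k$-scheme $Y$ of finite type. For a finite morphism $g\colon S\to Y$ with $S$ smooth and connected, put
\[
 \cP(S,i)=g_*\one(-i)[\dim S-d],
\]
and call $2i+\dim S-d$ its weight.

\begin{lem}\label{hom}
Let $\cP=\cP(S,i)$ and $\cP'=\cP(S',i')$ have weights $w$ and $w'$. Put $s=\dim S$, $s'=\dim S'$ and $T=S\times_YS'$.
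\begin{enumerate}
\item[(i)] If $w<w'$, then $\Hom(\cP,\cP'[n])=0$ for all $n$.
\item[(ii)] If $w=w'$, then $\Hom(\cP,\cP'[n])=0$ unless $n=0$, $s=s'$ and $i=i'$. In that case it is free on the $s$-dimensional components of $T$.
\item[(iii)] If $w=w'+1$, then $\Hom(\cP,\cP'[1])=0$ unless $|s-s'|=1$. In that case it is free on the components of $T$ of dimension $\min(s,s')$.
\end{enumerate}
The same holds with coefficients in a finite $\Lambda$.
\end{lem}
\begin{proof}
Proper base change, purity for $S'$ and (M2) give
\[
 \Hom(\cP,\cP'[n])=\CH_m(T,w-w'-n)[1/p],\qquad 2m=s+s'+w'-w .
\]
This group vanishes if $m>\dim T$. If $m=\dim T$, it vanishes unless $n=w-w'$, and then it is free on the components of dimension $m$. Since $\dim T\le\min(s,s')$, the claims follow.
\end{proof}

Let $\mathcal D(Y)$ be the stable subcategory generated by the $\cP(S,i)$. By (i), the weights define a semi-orthogonal decomposition of $\mathcal D(Y)$. Thus each object has a functorial finite filtration $\Fil_w$, where $\gr_w$ is an exact functor to the stable subcategory generated by the $\cP(S,i)$ of weight $w$. This filtration commutes with pushforward by finite morphisms.

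\section{Motive of rigid space}
Until Lemma \ref{local}, we work over a field $L$ which is either $\bC$ or a complete discretely valued subfield, and we take $\pi\in L$. For an $\cO_L$-scheme $S$ with the natural maps $j\colon S_L\to S$ and $i\colon S_k\to S$, we put
\[
 \chi_S=i^*j_*\one\in\DM(S_k),\qquad \cA_L=\chi_{\Spec\cO_L}.
\]
Then $\chi_S$ is a commutative $\cA_L$-algebra, contravariant in $S$.

\begin{lem}\label{completion}
Let $A$ be an admissible $\cO_L$-algebra and $B$ an $\cO_L$-flat $A$-algebra of finite type. Then $B\to\widehat B$ is ind-smooth, and $\chi_{\Spec B}\cong\chi_{\Spec\widehat B}$.
\end{lem}
\begin{proof}
The map is flat by \cite{FGK}, and it is an isomorphism modulo $\pi$. After inverting $\pi$, it is a map of excellent rings that induces an isomorphism of completed local rings at each maximal ideal of the target. So it becomes regular, hence ind-smooth by Popescu's theorem. By \cite{Tan}, a flat ring map is ind-smooth if it is so modulo $\pi$ and after inverting $\pi$. The second claim follows from (M1).
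\end{proof}

Let $\sX$ be a formal model with generic fiber $X$. By Lemma \ref{completion} and Zariski descent, the algebras $\chi_{\Spec A}$ for the affine opens $\Spf A\subset\sX$ glue to an algebra $\chi_\sX\in\DM(\sX_k)$, contravariant in $\sX$.

\begin{prop}\label{chi}
Let $g\colon\sX'\to\sX$ be a morphism of formal models.
\begin{enumerate}
\item[(i)] If $g$ is smooth, then $g_k^*\chi_\sX\cong\chi_{\sX'}$.
\item[(ii)] If $g$ is an admissible blow-up, then $\chi_\sX\cong g_{k*}\chi_{\sX'}$.
\item[(iii)] If $L=\bC$, then $\rho\chi_\sX$ is naturally the complex of formal nearby cycles $R\Psi_\sX\Lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $\sX=\Spf A$. In (i), $\sX'$ is locally the completion of a smooth $A$-scheme. In (ii), it is the completion of a projective $A$-scheme with generic fiber $\Spec A[1/\pi]$. So (i) and (ii) follow from Lemma \ref{completion} and smooth and proper base change.

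For (iii), write $A$ as the union of its finitely generated subrings containing $\pi$, $1/\ell$ and $\sqrt{-1}$. Continuity and (M4) give $\rho j_*\one=Rj_*\Lambda$. Finally, $i^*Rj_*\Lambda=R\Psi_\sX\Lambda$ by \cite[Theorem 3.5.13]{Hub}.
\end{proof}

For a quasi-compact rigid space $U$ over $X$, choose a model $g\colon\mathscr U\to\sX$ and put $\chi_\sX(U)=g_{k*}\chi_{\mathscr U}$. By (ii) and Raynaud's theory, this is a contravariant functor of $U$. We write $\chi(U)$ when $\sX=\Spf\cO_L$. By (i), $\chi_\sX(U)$ commutes with smooth base change in $\sX$, and it does not change when $U$ is multiplied by the closed unit disk. It has the Mayer--Vietoris property, since a finite covering by quasi-compact opens comes from an open covering of some model.

A polytope will mean a bounded subset $P\subset\mathbb R^r$ defined by finitely many weak linear inequalities with integral coefficients and constants in $v(L^\times)$. Let $U_P\subset(\Gm^r)^{\mathrm{an}}$ be the affinoid on which $(v(x_1),\dots,v(x_r))\in P$.

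\begin{lem}\label{polytope}
For nonempty polytopes $P\subset Q$ and quasi-compact $X$, the map $\chi(X\times U_Q)\to\chi(X\times U_P)$ is an isomorphism.
\end{lem}
\begin{proof}
It suffices to treat $Q=J^r$ for a large interval $J$. We use induction on $r$. Let $P'\subset\mathbb R^{r-1}$ be the projection of $P$, and put $X'=X\times U_{P'}$. Over $P'$, the polytope $P$ is given by $\varphi\le t_r\le\psi$ for piecewise affine functions $\varphi\le\psi$. The quasi-compact opens
\[
 D_+=\{v(x_r)\ge\varphi\},\qquad D_-=\{v(x_r)\le\psi\}
\]
cover $X'\times\mathbb P^1$ and meet in $X\times U_P$. Scaling $x_r^{\pm1}$ by the unit disk contracts $D_\pm$ onto a section, so $\chi(X')\cong\chi(D_\pm)$. The same applies to $P'\times J$ in place of $P$. Comparing the two Mayer--Vietoris squares gives $\chi(X'\times U_J)\cong\chi(X\times U_P)$. We finish by applying the induction hypothesis to $X\times U_J$ and $P'\subset J^{r-1}$.
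\end{proof}

The generic fiber of $\sT_{r,c}$ is $U_\Delta$ for the simplex $\Delta=\{t_j\ge0,\ \sum t_j=v(c)\}$. More generally, let $\sT$ be a product of such models, and $\Delta$ the product of the simplices. The closed fiber $Y$ of $\sT$ is a union of coordinate subspaces. It is stratified by tori $Y_\sigma^\circ$, where $\sigma$ is the set of coordinates that vanish. Let $\Delta_\sigma$ be the face on which $t_j=0$ for $j\notin\sigma$. Let $\sigma^-$ be obtained from $\sigma$ by omitting one coordinate in each factor.

\begin{lem}\label{local}
The $\cA_L$-module $\chi_\sT|_{Y_\sigma^\circ}$ is free on the products of distinct symbols $\{x_j\}$ with $j\in\sigma^-$. For a polytope $P\subset\Delta$, the map $\chi_\sT\to\chi_\sT(U_P)$ is an isomorphism on $Y_\sigma^\circ$ if $P$ meets $\Delta_\sigma$. Otherwise its target vanishes on $Y_\sigma^\circ$.
\end{lem}
\begin{proof}
Invert the $x_j$ with $j\notin\sigma$ and absorb them into the omitted coordinates. This identifies an open subset of $\sT$ with the product of a smaller model $\sT_\sigma$ and a formal torus. There $U_P$ becomes the inverse image of $U_{P\cap\Delta_\sigma}$, and $Y_\sigma^\circ$ the inverse image of the origin. So $\chi_\sT(U_P)|_{Y_\sigma^\circ}$ is constant, and its value is the stalk of $\chi_{\sT_\sigma}(U_{P\cap\Delta_\sigma})$ at the origin.

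Suppose that $M\in\DM(Y)$ is constant on every stratum. Then $\Gamma(Y,M)$ maps isomorphically to the stalk at the origin. Indeed, for $s\ge1$, the extension by zero of a constant object from $\Gm^s$ to $\mathbb A^s$ has no global sections, by homotopy invariance. Applying this to $\sT_\sigma$, we see that the value above is $\chi(U_{P\cap\Delta_\sigma})$, functorially in $P$.

The claims on $P$ now follow from Lemma \ref{polytope}. For the first claim, take for $P$ the vertex of $\Delta_\sigma$ at which $t_j=0$ for $j\in\sigma^-$. The corresponding affinoid has a formal torus as a model, so the value is $h(\Gm^{\sigma^-})\otimes\cA_L$.
\end{proof}

From now on the base field is $\bC$, and $\cA=\cA_\bC$. For a torsion-free abelian group $G$, put $H(G)=h(\Spec k[G])$. Let $V=v(\bC^\times)$. Since $\cO^\times$ is divisible, we can fix a homomorphic section $s\colon V\to\bC^\times$ of $v$. It is a $\bC$-point of $\Spec\cO[V]$, so it gives an algebra map $H(V)\to\cA$.

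\begin{prop}\label{point}
The map $H(V)\to\cA$ is an isomorphism.
\end{prop}
\begin{proof}
The object $\one$ is compact, and $\Hom(\one(-q),\one(-q')[n])=0$ for $q<q'$. Hence the objects of the localizing subcategory of $\DM(k)$ generated by the $\one(-q)$, $q\ge0$, have an exhaustive filtration by twists, which commutes with colimits. The $q$-th graded piece of $H(G)$ is $\bigwedge^qG\otimes\one(-q)[-q]$.

The ring $\cO$ contains a complete discrete valuation ring $\cO_0$, namely $\Z_p$ or the power series ring in $\pi$ over the prime field. We may assume $\pi\in\cO_0$. Apply \cite[Theorem 6.5]{deJ} to a finitely generated $\cO_0$-subalgebra of $\cO$. The function field of the alteration embeds in $\bC$, and $v$ has a center on it. Thus $\cO$ is the filtered union of local rings $B$ of strictly semi-stable schemes over finite extensions $\cO_L$ of $\cO_0$, with $\cO$ dominating $B$. By continuity, $\cA=\varinjlim\cA_B$, where $\cA_B$ is the pullback of $j_*\one$ along $B\to k$.

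By (M3), $\cA_L$ is free on $1$ and the symbol of a uniformizer $\varpi$. Write $\varpi=x_0\cdots x_r$ with $x_j$ prime in $B$. By Lemmas \ref{completion} and \ref{local}, $\cA_B$ is free on the products of distinct symbols among $\{\varpi\},\{x_1\},\dots,\{x_r\}$. The elements $\varpi,x_1,\dots,x_r$ form a basis of $G_B=B[1/\pi]^\times/B^\times$, and the symbol of a unit of $B$ factors through $\one\to\cA_B$. So the symbols identify the $q$-th graded piece of $\cA_B$ with $\bigwedge^qG_B\otimes\one(-q)[-q]$, naturally in $B$. Since $\varinjlim G_B=V$, our map is an isomorphism on graded pieces.
\end{proof}

The unit section of $\Spec k[V]$ now gives an algebra map $\cA\to\one$. We put
\[
 \Psi_\sX=\chi_\sX\otimes_\cA\one,
\]
and define $\Psi_S$, $\Psi_\sX(U)$ and $\Psi(U)$ in the same way. As $\cA$ is a colimit of Tate objects, $-\otimes_\cA\one$ commutes with pushforward. So the results above hold for $\Psi$, with $\one$ in place of $\cA$. Since $V$ is a $\Q$-vector space, $\ell$ is invertible on the fiber of $\cA\to\one$. Therefore, for finite $\Lambda$,
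\begin{equation}\label{real}
 \Psi_\sX\otimes\Lambda=\chi_\sX\otimes\Lambda,\qquad \rho\Psi(U)=R\Gamma(U,\Lambda).
\end{equation}

\begin{thm}\label{finite}
Let $X$ be a smooth quasi-compact rigid space of dimension at most $d$. Then $\Psi(X)$ lies in the thick subcategory generated by the $h(T)(-i)[-2i]$, where $T$ is smooth and projective over $k$, $i\ge0$ and $\dim T+i\le d$.
\end{thm}
\begin{proof}
For $Y$ separated of finite type over $k$, let $\mathcal C_d(Y)$ be the thick subcategory generated by the $g_!\one(-i)$, where $g\colon T\to Y$ is separated of finite type, $i\ge0$ and $\dim T+i\le d$. By localization, membership can be tested on a finite stratification of $Y$. By Lemma \ref{local}, $\Psi_\sX\in\mathcal C_d(\sX_k)$ if $\sX$ is strictly polystable of relative dimension at most $d$.

Let $S$ be a flat separated $\cO$-scheme of finite type with $\dim S_\bC\le d$. We show $\Psi_S\in\mathcal C_d(S_k)$ by induction on $d$. For $M\in\DM(S_\bC)$ put $\psi_S(M)=i^*j_*M\otimes_\cA\one$. This exact functor commutes with proper pushforward. Let $u\colon U\to S_\bC$ be a dense open immersion. By the induction hypothesis for the closure of its complement, $\Psi_S$ lies in $\mathcal C_d$ if and only if $\psi_S(u_!\one)$ does. So we may assume that $S$ is integral.

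Take $g\colon S'\to S$ as in Theorem \ref{models} (i). Choose $U$ so that $g^{-1}(U)\to U$ is a finite flat morphism of smooth varieties, and let $u'$ be the inclusion of $g^{-1}(U)$. The degree is invertible in $\Z'$. Hence the trace makes $\psi_S(u_!\one)$ a summand of $g_{k*}\psi_{S'}(u'_!\one)$, which lies in $\mathcal C_d$. This completes the induction. By Theorem \ref{models} (iii), we get $\Psi_\sX\in\mathcal C_d(\sX_k)$ for any model $\sX$ of $X$.

The same induction, with Theorem \ref{models} (ii), shows that $\mathcal C_d(Y)$ is generated by those $g_*\one(-i)$ for which $g$ is proper and $T$ is the complement of a strict normal crossing divisor in a smooth projective variety. Their global sections $h(T)(-i)$ lie in the stated subcategory by the Gysin triangles.
\end{proof}

\section{Cohomology of rigid space}
\begin{thm}\label{general}
A smooth rigid space $W$ of dimension $d$ over $\bC$ has a canonical spectral sequence
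\[
 E(W,\Lambda)\colon\quad E_2^{a,b}\Rightarrow H^{a+b}(W,\Lambda),
\]
with $E_2^{a,b}=0$ unless $0\le b\le2d$. It is contravariant in $W$ and compatible with isomorphisms of the valued field $\bC$. It degenerates at $E_2$ for $\Lambda=\Q_\ell$.

If $W$ is quasi-compact, there is a bounded complex $M^\bullet$ of Chow motives over $k$ with coefficients in $\Z'$ such that $E_2^{a,b}=H^a\bigl(H^b(M^\bullet,\Lambda)\bigr)$ for all $\ell$ and $\Lambda$. In this case, for all but finitely many $\ell$, it degenerates at $E_2$ for every $\Lambda$.
\end{thm}
\begin{proof}
First let $W$ be quasi-compact. By Theorem \ref{finite}, we can apply Proposition \ref{bondarko} to $\Psi(W)$. The generators have cohomology in degrees from $0$ to $2d$, which gives the bound. For finite $\Lambda$, the spectral sequence depends only on $\Psi(W)\otimes\Lambda=\chi(W)\otimes\Lambda$, which involves no choice. The case of $\Z_\ell$ is the limit of the finite cases, and that of $\Q_\ell$ follows.

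For the degeneration, we descend the filtered motive $\Psi(W)$ to a finitely generated subfield of $k$, by continuity. The spectral sequence is then Galois equivariant. Spread out the finitely many varieties $T$ that occur, and take a Frobenius element at a closed point of good reduction. For $\ell$ invertible at that point, $H^b(M^a,\Q_\ell)$ is killed by a polynomial $P_b\in\Z[t]$ in the Frobenius, which is independent of $\ell$ and has roots of weight $b$ \cite{Del}. The differentials from $E_2$ on change $b$, so they vanish over $\Q_\ell$. Another closed point takes care of the excluded prime. For almost all $\ell$, the groups $H^*(T,\Z_\ell)$ are torsion-free \cite{Gab} and the $P_b$ are pairwise coprime modulo $\ell$. Then the same argument applies to every $\Lambda$. (For proper semi-stable schemes this argument is due to Ito \cite{Ito}.)

In general we put $E(W,\Lambda)=\varprojlim_UE(U,\Lambda)$ over the quasi-compact opens. Inverse limits of finitely generated $\Lambda$-modules are exact, and the range of $b$ is bounded uniformly. So this is a spectral sequence with the stated abutment.
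\end{proof}

\begin{rem}\label{singular}
If $\bC$ has characteristic zero, Theorems \ref{finite} and \ref{general} hold without smoothness. Indeed, for a reduced affine model $\Spf A$, the excellent scheme $\Spec A[1/\pi]$ has a projective resolution \cite{Tem1}, whose analytification is smooth and quasi-compact. The induction in the proof of Theorem \ref{finite} applies with this resolution in place of $g$.
\end{rem}

In the rest of this section, $W$ has a semi-stable covering as in Definition \ref{covering}. We put $\cP_{\sigma,i}=\cP(Y_\sigma,i)$, which has weight $2i-\dim\sigma$. We regard $\DM(Z)$ as a full subcategory of $\DM(Y)$.

\begin{lem}\label{tube}
The inverse system of the $\Psi_\sX(U)$, for $U\subset W$ open and quasi-compact, has a cofinal subsystem that is constant with value $\Psi_\sX|_Z$.
\end{lem}
\begin{proof}
On a chart, let $x_Z$ be the product of the $x_\nu$ with $\nu\in I_0$. It lifts a generator of the ideal of $Z$ in $Y$. Fix a finite covering by charts. For small $\delta>0$ in $V$, the conditions $v(x_Z)\ge\delta$ agree on overlaps and define a quasi-compact open $U_\delta\subset W$. These opens are cofinal by the maximum principle.

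On a chart, $U_\delta$ is the inverse image of $U_P$ for $P=\{\sum_{\nu\in I_0}t_\nu\ge\delta\}$. If $\delta\le v(c)$, then $P$ meets $\Delta_\sigma$ exactly when $\sigma$ has a vertex in $I_0$, that is, when $Y_\sigma^\circ\subset Z$. The claim follows from Lemma \ref{local}.
\end{proof}

\begin{prop}\label{graded}
The motives $\Psi_\sX$ and $\Psi_\sX|_Z$ lie in $\mathcal D(Y)$, and
\[
 \gr_w\Psi_\sX=\bigoplus_{\substack{0\le i\le\dim\sigma\\ 2i-\dim\sigma=w}}\cP_{\sigma,i}.
\]
The map to $\gr_w(\Psi_\sX|_Z)$ is the projection onto the summands with $i\ge\beta(\sigma)$.
\end{prop}
\begin{proof}
We first construct a filtration by twists. Let $\iota\colon D(Y_{\mathrm{Zar}},\Z')\to\DM(Y)$ be the colimit-preserving functor with $\iota(u_!\Z')=u_!\one$ for open immersions $u$. Let $\Z'_\sigma$ be the constant sheaf on $Y_\sigma$. These sheaves generate the category $\mathcal Z$ of bounded complexes whose cohomology sheaves are constant and finitely generated on each $Y_\sigma^\circ$. Both before and after applying $\iota$, the group $\Hom(\Z'_\sigma,\Z'_{\sigma'}[n])$ is $\Z'$ if $n=0$ and $Y_{\sigma'}\subset Y_\sigma$, and is zero otherwise. So $\iota$ is fully faithful on $\mathcal Z$. Also, there are no morphisms from $\iota\mathcal Z(-q)$ to $\iota\mathcal Z(-q')$ for $q<q'$. All this holds on open subsets of $Y$ as well.

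By Lemma \ref{local}, $\Psi_\sX$ is locally a finite extension of objects of the categories $\iota\mathcal Z(-q)$. So locally it has a filtration $\tau_q$ with $\gr^\tau_q=\iota(\cF_q)(-q)[-q]$ and $\cF_q\in\mathcal Z$. This filtration is unique up to contractible choice, and hence it glues. Restricting to the strata, we see that $\cF_q$ is a sheaf with free stalks. Thus $\rho$ takes $\tau$ to the canonical filtration of $R\Psi_\sX\Lambda$.

A product of $q$ symbols $\{x_\nu\}$ defines a local section of $\cF_q$. The symbol of a unit of the model, or of a constant, factors through $\one\to\Psi_\sX$, so it contributes zero. Therefore these sections do not depend on the chart, they are supported on the intersection of the $Y_\nu$ involved, and $\sum_\nu\{x_\nu\}=0$ in $\cF_1$. Put $\mathcal E=\bigoplus_\nu\Z'_\nu$, and let $\theta$ be its diagonal section. We obtain a map $\bigwedge^q(\mathcal E/\theta)\to\cF_q$, which is an isomorphism by Lemma \ref{local}. With $\mathcal K^m=\bigwedge^{m+1}\mathcal E=\bigoplus_{\dim\sigma=m}\Z'_\sigma$, the Koszul complex gives a resolution
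\begin{equation}\label{koszul}
 0\to\cF_q\xrightarrow{\theta\wedge}\mathcal K^q\xrightarrow{\theta\wedge}\mathcal K^{q+1}\to\cdots .
\end{equation}
So $\Psi_\sX$ is a successive extension of the $\cP_{\sigma,q}$ with $0\le q\le\dim\sigma$, each occurring once. Apply the exact functor $\gr_w$. By Lemma \ref{hom} (ii), the result splits uniquely into the stated sum.

Consider the subcomplex of $\mathcal K^{\ge q}$ formed by the $\Z'_\sigma$ with $\beta(\sigma)>q$. On $Y\setminus Z$ it is the whole complex. At a point of $Y_\nu$ with $\nu\in I_0$ it is acyclic, because adding or removing the vertex $\nu$ does not change $\beta$. Hence the quotient complex is a resolution of $\cF_q|_Z$. This proves the assertions on $\Psi_\sX|_Z$.
\end{proof}

The objects $\rho\cP_{\sigma,i}[d]$ are perverse. So, up to this shift, $\rho$ takes $\Fil$ and $\tau$ to filtrations by perverse subsheaves. By construction, $\Fil$ induces on $\gr^\tau_q$ the stupid filtration of the resolution \eqref{koszul}.

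\begin{lem}\label{RZ}
Suppose that $\bC$ is the completed algebraic closure of a complete discretely valued field $K$, and that $\sX$ comes from a regular strictly semi-stable scheme over $\cO_K$. Then $\rho\Fil$ is the monodromy filtration of $R\Psi_\sX\Lambda$.
\end{lem}
\begin{proof}
Let $\gamma$ be an element of the inertia group that maps to a generator of $\Z_\ell(1)$. We recall from \cite[\S\S2.1--2.2]{Sai} that $\gamma$ acts trivially on the sheaves $R^q\Psi_\sX\Lambda$. The monodromy filtration $M$ is the one attached to the nilpotent operator $\gamma-1$, and its graded pieces are the realizations of the sums in Proposition \ref{graded}.

The element $\gamma$ acts on $\chi_\sX$, and hence on $\Psi_\sX\otimes\Lambda$ by \eqref{real}. By Lemma \ref{hom}, it preserves $\Fil$ and acts by a scalar on each $\cP_{\sigma,i}\otimes\Lambda$. The scalar is $1$, as we see on $\gr^\tau_i$. The perverse sheaves $\rho\gr_w$ and $\rho\gr_{w-1}$ have no common constituent, because the dimensions of their supports differ in parity. Thus $\gamma-1$ maps $\rho\Fil_w$ into $\rho\Fil_{w-2}$.

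Suppose that the graded pieces vanish for $|w|>m$. Then $M_{-m}=\operatorname{Im}(\gamma-1)^m$ is contained in $\rho\Fil_{-m}$, and $M_{m-1}=\operatorname{Ker}(\gamma-1)^m$ contains $\rho\Fil_{m-1}$. Both inclusions are equalities, since the lengths agree. We pass to $M_{m-1}/M_{-m}$ and conclude by induction on $m$.
\end{proof}

\begin{thm}\label{explicit}
From its second page on, $E(W,\Lambda)$ is a spectral sequence with
\begin{equation}\label{E1}
 E_1^{a,b}=\bigoplus_{\substack{\beta(\sigma)\le i\le\dim\sigma\\ \dim\sigma-2i=a}}H^{b-2i}(Y_\sigma,\Lambda)(-i).
\end{equation}
We have $d_1=\delta^*+\delta_*$. Here $\delta^*$ is the alternating sum of the restriction maps, which keeps $i$, and $\delta_*$ is the alternating sum of the Gysin maps, which lowers $i$ by one. Components whose target does not occur in \eqref{E1} are omitted.

If $\sX$ is proper and as in Lemma \ref{RZ}, and $I_0=I$, this is the Rapoport--Zink spectral sequence.
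\end{thm}
\begin{proof}
If $\beta(\sigma)\le\dim\sigma$, then $Y_\sigma\subset Z$ is smooth and proper. So $\Gamma(Z,\Fil_\bullet(\Psi_\sX|_Z))$ is a filtration as in Proposition \ref{bondarko}. Now \eqref{E1} follows from Lemma \ref{tube} and Proposition \ref{graded}, and the last claim from Lemma \ref{RZ}.

It remains to compute the boundary map $\gr_w\Psi_\sX\to\gr_{w-1}\Psi_\sX[1]$. By Lemma \ref{hom} (iii), each of its components is a multiple of a restriction map or a Gysin map in codimension one. The multiples lie in $\Z'$ and can be computed on a chart. So we may assume $\sX=\sT_{r,c}$, and after rescaling $x_0$ that $c\in s(V)$.

Let $\mathcal L$ be the restriction to $Y$ of $u_*\one$ for $u\colon\Gm^{r+1}\to\mathbb A^{r+1}$ over $\cO$. It depends only on $k$ and $r$, because $u_*\one$ commutes with change of the base ring. The function $x_0\cdots x_r$ and the constant $c$ give algebra maps from $H(\Z)$ to $\mathcal L$ and to $\cA$. We obtain a map
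\[
 \mathcal L\otimes_{H(\Z)}\cA\longrightarrow\chi_\sX .
\]
It is an isomorphism, since on each stratum both sides have the basis of Lemma \ref{local}. As $c\in s(V)$, it follows that $\Psi_\sX=\mathcal L\otimes_{H(\Z)}\one$, where $H(\Z)\to\one$ is the evaluation at $1\in\Gm$. Thus $\Psi_\sX$, together with its symbols, depends only on $k$ and $r$.

We may therefore assume that we are in the situation of Lemma \ref{RZ}, with $K=k((c))$. The graded pieces are identified in \cite[Proposition 2.7]{Sai} by the same resolution \eqref{koszul}, up to signs depending only on $\dim\sigma$ and $i$. We adopt those signs. The boundary map is then $\delta^*+\delta_*$, by the local computation in \cite[Proposition 2.10]{Sai}. This holds modulo every $\ell^N$, so it determines the multiples.
\end{proof}

\section{Pushforward and pullback}
\begin{prop}\label{trace}
Let $f\colon X_1\to X_2$ be a finite flat morphism of smooth quasi-compact rigid spaces, and let $\sX$ be a model of $X_2$. There is a map $f_*\colon\Psi_\sX(X_1)\to\Psi_\sX$ whose realization is induced by the \'etale trace. It is compatible with change of the model, with restriction to quasi-compact opens of $X_2$, and with composition. The composite $f_*f^*$ is the degree, and $f_*\otimes\Lambda$ is independent of $s$ for finite $\Lambda$.
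\end{prop}
\begin{proof}
Let $\Spf A$ be a model of an affinoid open of $X_2$. The ring $A'$ of power-bounded functions on the inverse image is finite over $A$ \cite[6.4.1]{BGR}. Hence $\chi_{\Spf A}$ of this inverse image is $i^*j_*g_{A*}\one$, where
\[
 g_A\colon\Spec A'[1/\pi]\to\Spec A[1/\pi]
\]
is a finite flat morphism of regular $\bC$-schemes. By (M3), the mapping space from $g_{A*}\one$ to $\one$ is that from $\one$ to $\one$ over $\Spec A'[1/\pi]$. This is the discrete space of locally constant $\Z'$-valued functions.

The traces of (M3) are compatible with the flat transition maps between the rings $A[1/\pi]$. Since the mapping spaces are discrete, they form a natural transformation in $A$ with no further coherence data. We apply $i^*j_*$, glue, and tensor over $\cA$ with $\one$. The stated properties follow from (M3) and (M4), because the algebraic \'etale trace induces the analytic one of \cite[Theorem 5.4.1]{Ber}.
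\end{proof}

Suppose that $W_1$ and $W_2$ have semi-stable coverings. We mark the associated objects with the subscripts $1$ and $2$, and write $\sigma$ and $\sigma'$ for their simplices.

\begin{defn}
A finite flat morphism $f\colon W_1\to W_2$ is compatible with the coverings if it comes from a finite morphism $\sW_1\to\sW_2$. We write $\bar f\colon Z_1\to Z_2$ for the reduction.
\end{defn}

We do not require $\bar f$ to send every stratum onto a stratum. If $Y_\sigma\subset Z_1$ and $\bar f(Y_\sigma)=Y_{\sigma'}$, then $\dim\sigma=\dim\sigma'$, and we have a finite flat morphism $f_\sigma\colon Y_\sigma\to Y_{\sigma'}$. In this case we put $e_\sigma=t(\sigma')/t(\sigma)$ if $\dim\sigma\ge1$, and $e_\sigma=1$ if $\dim\sigma=0$.

\begin{lem}\label{monomial}
Assume $\bar f(Y_\sigma)=Y_{\sigma'}$, and put $r=\dim\sigma$ and $e=e_\sigma$. Let $y\in Y_\sigma^\circ$ be a closed point with image $y'\in Y_{\sigma'}^\circ$, and let $m$ be the multiplicity of $f_\sigma$ at $y$. Then $e$ is an integer. After renumbering the coordinates, $f^*x'_j/x_j^e$ is a unit of the completed local ring at $y$ for all $j$. The degree of $f\colon\,]y[\,\to\,]y'[$ is $e^rm$.
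\end{lem}
\begin{proof}
The completed local ring at $y$ is
\[
 B=\cO[[x_0,\dots,x_r,z_1,\dots,z_{d-r}]]/(x_0\cdots x_r-c),
\]
and we use primed letters at $y'$. For $r=0$ we take $c=c'$. The tube $]y[$ is the product of an open polydisk and the part of $U_\Delta$ over the interior of $\Delta$. Laurent expansion shows that $B$ is the ring of functions on $]y[$ bounded by $1$. It also shows that an invertible function on $]y[$ is the product of a constant, a Laurent monomial in the $x_j$, and a unit of $B$.

Applying this to the $f^*x'_j$, we see that $f$ induces an affine map $\Delta\to\Delta'$ with integral slopes. The tube $]y[$ is a connected component of $f^{-1}(]y'[)$, so it is finite, flat and surjective over $]y'[$. Hence the affine map is surjective. Since both simplices have dimension $r$, it is an isomorphism. After renumbering it is $t\mapsto et$, which proves the first two claims.

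The functions $x'_1-x'_0,\dots,x'_r-x'_0,z'_1,\dots,z'_{d-r}$ define a subspace of $]y'[$ of length $r+1$. Its inverse image in $]y[$ is cut out in the open polydisk of dimension $d+1$ by $x_0\cdots x_r-c$ and $d$ further power series. By the preparation theorem, its length is the colength of the reductions of these series in $k[[x,z]]$. Intersection multiplicities are additive, so this colength is
\[
 \sum_{j=0}^r\dim_kk[[x,z]]/(x_j,\,x_0^e,\dots,x_r^e,\,f^*z'_1,\dots,f^*z'_{d-r})=(r+1)e^rm .
\]
Dividing by $r+1$ gives the degree.
\end{proof}

\begin{thm}\label{main}
Let $f\colon W_1\to W_2$ be a morphism of smooth rigid spaces over $\bC$, and let $\Lambda$ be $\Z/\ell^N$, $\Z_\ell$ or $\Q_\ell$.
\begin{enumerate}
\item[(i)] The pullback on cohomology is the abutment of a morphism of spectral sequences $f^*\colon E(W_2,\Lambda)\to E(W_1,\Lambda)$, functorial in $f$.
\item[(ii)] If $f$ is finite and flat, the pushforward is the abutment of a morphism $f_*\colon E(W_1,\Lambda)\to E(W_2,\Lambda)$, functorial in $f$. If $f$ has degree $n$, then $f_*f^*=n$.
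\item[(iii)] Suppose that $f$ is finite, flat and compatible with semi-stable coverings. Then $f^*$ and $f_*$ come from maps between the first pages \eqref{E1}. Their components between the summands $(\sigma,i)$ and $(\sigma',i')$ vanish unless $i=i'$ and $\bar f(Y_\sigma)=Y_{\sigma'}$. In that case they are
\[
 e_\sigma^{\,i}\,f_\sigma^*\qquad\text{and}\qquad e_\sigma^{\,\dim\sigma-i}\,f_{\sigma*}
\]
respectively.
\end{enumerate}
\end{thm}
\begin{proof}
Claim (i) is contained in Theorem \ref{general}. For (ii), apply Propositions \ref{trace} and \ref{bondarko} to $f^{-1}(U)\to U$ for quasi-compact opens $U\subset W_2$. The opens $f^{-1}(U)$ are cofinal in $W_1$, so we can pass to the limit.

We prove (iii). Put $\Psi_j=\Psi_{\sX_j}|_{Z_j}$. Let $U\subset W_1$ be a quasi-compact open. A model $\mathscr U\to\sX_1$ of the inclusion factors through $\sW_1$, and so it maps to $\sX_2$. Hence $\Psi_{\sX_2}(U)=\bar f_*\Psi_{\sX_1}(U)$. By Lemma \ref{tube}, the maps in (i) and (ii) are therefore induced by morphisms
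\[
 \Psi_2\xrightarrow{f^*}\bar f_*\Psi_1\xrightarrow{f_*}\Psi_2
\]
in $\mathcal D(Z_2)$. They respect $\Fil$, so they act on the first pages. By Lemma \ref{hom} (ii), their components vanish except in the stated case. There they are $\lambda f_\sigma^*$ and $\mu f_{\sigma*}$ for some $\lambda,\mu\in\Z'$. It suffices to compute $\lambda$ and $\mu$ after realization modulo $\ell^N$ for all $N$.

Choose $y$ and $y'$ as in Lemma \ref{monomial}, and pass to the henselizations of $Z_1$ and $Z_2$ at these points. By that lemma, the strata through $y$ are the inverse images of the strata through $y'$. This bijection preserves $\beta$, because $\sW_1\to\sW_2$ is finite. So $\bar f^*$ identifies the sheaves $\cF_i|_Z$ on the two sides, together with their resolutions.

A germ of $R^1\Psi\Lambda$ at $y$ is determined by its restriction to a product of circles $\{v(x)=t,\ z=0\}\subset\,]y[$. There the Kummer class of $f^*x'_j$ is $e$ times that of $x_j$, since every unit of $B$ is an $\ell^N$-th power. The sheaf $R^i\Psi\Lambda(i)$ is generated by $i$-fold products of these classes. So the adjoint of $f^*$ is multiplication by $e^i$ on $\gr^\tau_i$, and hence on its subquotient $\rho\cP_{\sigma,i}$. This gives $\lambda=e^i$.

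Over the henselization at $y'$, the complex $\rho\bar f_*\Psi_1$ splits according to the points above $y'$. The summand for $y$ is cut out by an idempotent locally constant function $\varepsilon$. By the projection formula, $f_*\varepsilon f^*$ is multiplication by the trace of $\varepsilon$. This trace is the degree of $]y[$ over $]y'[$, which is $e^rm$ by Lemma \ref{monomial}. On the other hand, $Y_\sigma$ is the only stratum through $y$ that maps onto $Y_{\sigma'}$. So $f_*\varepsilon f^*$ acts on $\rho\cP_{\sigma',i}$ by $\lambda\mu m$. Therefore $\mu=e^{r-i}$.
\end{proof}

\begin{rem}\label{curves}
Let $W$ be a wide open curve with a semi-stable covering in the sense of \cite{IT}. Take the model $\sW'$ of \cite[\S3]{IT}, extend scalars to $\cO$, and insert the middle circle of each annulus over a node of the proper part. This gives a covering as in Definition \ref{covering}, and it only subdivides the graphs $\Gamma_{\sW}$ and $\widetilde\Gamma_{\sW}$ of that paper. The morphisms considered there map annuli onto annuli, so they respect the middle circles. The spectral sequence \eqref{E1} degenerates at $E_2$ for reasons of degree, and the graded pieces of $H^1(W,\Lambda)$ are
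\[
 E_2^{1,0}=H^1(\Gamma_{\sW},\Lambda),\quad E_2^{0,1}=\bigoplus_{\nu\in I_0}H^1(Y_\nu,\Lambda),\quad E_2^{-1,2}=H_1(\widetilde\Gamma_{\sW},\Lambda)(-1).
\]
For an edge $\sigma$, the integer $e_\sigma$ is the degree of the map of annuli. So Theorem \ref{main} (iii) with $d=1$ and $\Lambda=\Q_\ell$ gives the four commutative diagrams in the main theorem of \cite{IT}.
\end{rem}

\end{document}
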